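\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem]{maintheorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\declaretheorem[numberwithin=section,name=Lemma]{lemma}
\declaretheorem[sibling=lemma,name=Proposition]{prop}
\declaretheorem[sibling=lemma,style=definition,name=Definition]{definition}
\declaretheorem[sibling=lemma,style=remark,name=Remark]{remark}
\declaretheorem[sibling=lemma,style=remark,name=Example]{example}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pt}{Pt}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\TT}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\g}{\mathfrak g}
\newcommand{\X}{\mathfrak X}
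\newcommand{\e}{\exp_{\TT}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}

\begin{document}

\title{Prequantization of nonlinear Gra\ss{}mannians\\ by removing points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using primitives of the volume form that are defined away from finitely many
points, we give an elementary construction of the prequantum bundles over
Gra\ss{}mannians of codimension two submanifolds whose holonomy is a
transgressed differential character. Every loop lies in a single trivializing
set, so that transition functions and holonomy are plain line integrals. This
leads to short, self-contained proofs of the two main theorems of Diez,
Janssens, Neeb and Vizman on these bundles and on the integration of
Lichnerowicz cocycles. As a by-product, we show that the earlier bundle of
Haller and Vizman is of this type.
\end{abstract}

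\tableofcontents

\section{Introduction}

Before a coadjoint orbit can be turned into a representation, it has to be
prequantized: one needs a circle bundle whose curvature is the symplectic form.
For groups of volume-preserving diffeomorphisms and their central extensions,
spaces of codimension two submanifolds are basic examples of such
orbits~\cite{MW,Is,HV}. Diez, Janssens, Neeb and Vizman~\cite{DJNV24}
prequantized these spaces with a holonomy prescribed by a differential
character, and derived central Lie group extensions from the resulting bundles.
The aim of this paper is a simpler proof of their two main theorems.

Throughout, $M$ is a closed manifold of dimension $n\ge2$, oriented by a volume
form $\mu$ with integral periods, and $S$ is a closed oriented manifold of
dimension $n-2$. Neither has to be connected. The oriented submanifolds of $M$
of type $S$ form the nonlinear Gra\ss{}mannian $\Gr^S(M)$, which carries the
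Marsden--Weinstein symplectic form $\tilde\mu$. A loop in $\Gr^S(M)$ sweeps out
an $(n-1)$-cycle in $M$. Evaluating a differential character
$h\in\hat H^{n-1}(M,\TT)$ on this cycle defines its \emph{transgression}
$\tilde h$. Proposition~\ref{prop:same} confirms that this is the character
denoted by $\tilde h$ in~\cite{DJNV24}.

\begin{restatable}{maintheorem}{thmA}\label{thm:A}
Let $h\in\hat H^{n-1}(M,\TT)$ have curvature $\mu$. Then $\tilde h$ is the
holonomy of a principal circle bundle $\cP\to\Gr^S(M)$ with a connection
$\Theta$ of curvature $\tilde\mu$. In particular,
$\tilde h\in\hat H^1(\Gr^S(M),\TT)$. The prequantum bundle $(\cP,\Theta)$ is
determined by $\tilde h$ up to isomorphism.
\end{restatable}

The proof in~\cite{DJNV24} rests on two general results. One is fiber
integration of differential characters, which B\"ar and Becker~\cite{BB}
construct from stratifolds and transfer maps. The other is the realization of
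every character of degree one as a holonomy, see~\cite[Thm.~2.2.12]{Br}
and~\cite[App.~B]{DJNV21}. We replace both by the following observation. Once a
point is removed from each component of $M$, the character $h$ is given by
integrating a primitive $\alpha$ of $\mu$. A path of submanifolds sweeps out a
null set, so the points can be chosen to miss it. Hence
\[
 \tilde h(c)=\e\Bigl(\int_c\tilde\alpha\Bigr)
\]
holds for the whole loop $c$ and a single $1$-form $\tilde\alpha$. We take the
$\tilde\alpha$ as local connection forms and the line integrals of their
differences as transition functions.

The closest earlier construction is that of Haller and Vizman~\cite{HV}, from
which we borrow the use of transgressed local primitives and of general
position. Their primitives are indexed by paths of diffeomorphisms, their
transition functions are integrals over two-parameter families of
diffeomorphisms, and the holonomy is not computed. Adapting the primitives to
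$h$ makes these families unnecessary and gives the holonomy at once. Other
constructions are due to Brylinski~\cite{Br} for knots in $3$-manifolds, and to
Chern and Ishida~\cite{CI} for submanifolds that bound. Describing a character
by forms with singularities is a classical idea, see~\cite{Ch}
and~\cite[\S4]{HLZ}. For a point in the $2$-sphere, our construction reduces to
the Wu--Yang description of the Dirac monopole~\cite{WY}. Our argument is
specific to curvature forms of top degree, which is the setting of both
theorems; the transgression formalism of~\cite{HV,DJNV24} also covers other
degrees.

Let $\Diff_\ex(M,\mu)$ be the kernel of the flux homomorphism on
$\Diff(M,\mu)_0$. This possibly disconnected group acts on the component
$\Gr^S_N(M)$ of any $N\in\Gr^S(M)$. Its Lie algebra $\X_\ex(M,\mu)$ carries the
Lichnerowicz cocycle
\[
 \psi_N(X,Y)=\int_N i_Xi_Y\mu .
\]

\begin{restatable}{maintheorem}{thmB}\label{thm:B}
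Let $h\in\hat H^{n-1}(M,\TT)$ have curvature $\mu$, and let $N\in\Gr^S(M)$.
Pulling back the prequantum extension of $(\cP,\Theta)$ over $\Gr^S_N(M)$ gives
a central extension of Fr\'echet--Lie groups
\[
 1\to\TT\to\hat{\Diff}_\ex(M,\mu)\to\Diff_\ex(M,\mu)\to1
\]
with Lie algebra cocycle $\psi_N$.
\end{restatable}

In~\cite{DJNV24}, the Lie group structure comes from a theorem of Neeb and
Vizman~\cite[Thm.~3.4]{NV} and its extension to disconnected
groups~\cite[Thm.~A.1]{DJNV21}. We use their manifold structure but neither
theorem. Smoothness of the group operations is read off, on all components at
once, from the classical formula that lifts a diffeomorphism by parallel
transport~\cite{Ko,NV}.

Apart from calculus in Fr\'echet spaces, our proofs use only the de~Rham theorem
and Poincar\'e duality in finite dimensions. We quote the two facts that the
statements presuppose, namely the manifold structure of $\Gr^S(M)$ and the Lie
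group structure of $\Diff_\ex(M,\mu)$. In Section~\ref{sec:comparison} we also
show that the holonomy of the Haller--Vizman bundle is a transgressed character,
which answers a question raised in~\cite[\S3.3]{DJNV24}.

\paragraph*{Notation:}
The circle group is $\TT\subset\mathbb C^\times$, and $\e(t)=e^{2\pi it}$
identifies its Lie algebra with $\R$. Chains are smooth singular chains with
integer coefficients. Paths are piecewise smooth and are also regarded as
$1$-chains.

\section{Differential characters}

A \emph{differential character} of degree $k$ on a manifold $B$ is a
homomorphism $\chi$ from the group of $k$-cycles to $\TT$ such that
$\chi(\partial D)=\e(\int_D\omega)$ for some $\omega\in\Omega^{k+1}(B)$ and all
$(k+1)$-chains $D$, see~\cite{CS}. The form $\omega$ is its \emph{curvature},
and $\hat H^k(B,\TT)$ denotes the group of these characters. We fix
$h\in\hat H^{n-1}(M,\TT)$ with curvature $\mu$.

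\subsection{Potentials}

\begin{definition}
A \emph{potential} is a form $\alpha\in\Omega^{n-1}(M\setminus F_\alpha)$, where
$F_\alpha\subset M$ is finite, such that $d\alpha=\mu$ and
$h(z)=\e(\int_z\alpha)$ for all $(n-1)$-cycles $z$ in $M\setminus F_\alpha$. The
points of $F_\alpha$ are its \emph{poles}.
\end{definition}

\begin{lemma}\label{lem:potential}
For every null set $K\subset M$ there is a potential without poles in $K$.
\end{lemma}

\begin{proof}
Let $F\subset M\setminus K$ consist of one point from each component of $M$, and
put $W=M\setminus F$. Since $W$ has no compact component, $\mu|_W=d\alpha_0$ for
some $\alpha_0$. The map $z\mapsto h(z)\e(-\int_z\alpha_0)$ is trivial on
boundaries in $W$, so it defines a homomorphism $H_{n-1}(W)\to\TT$. By duality,
the group
\[
 H_{n-1}(W)\cong H^1(M,F;\Z)\cong\Hom\bigl(H_1(M,F),\Z\bigr)
\]
is free, so this homomorphism lifts to $\R$. By de~Rham's theorem, the lift is
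integration of a closed form $\eta$ on $W$. Take $\alpha=\alpha_0+\eta$.
\end{proof}

\subsection{Holonomy and parallel transport}

Let $(P,\Theta)$ be a principal circle bundle with connection over a Fr\'echet
manifold $B$. In a trivialization over an open set $U$, with fiber coordinate
$w\in\TT$, we have $\Theta=A+\frac{dw}{2\pi iw}$ for some $A\in\Omega^1(U)$. The
curvature is $dA$, and parallel transport $\Pt_\gamma$ along a path $\gamma$ in
$U$ multiplies $w$ by $\e(-\int_\gamma A)$. We normalize the holonomy so that
its value on a $1$-cycle $c$ in $U$ is $\e(\int_cA)$. By subdivision and Stokes'
theorem, the holonomy is a differential character of degree one with the same
curvature as $\Theta$.

The point $\Pt_\gamma(u)$ depends smoothly on any parameters on which $\gamma$
and $u$ depend smoothly. Indeed, near a given parameter value we can cut the
paths at fixed times into pieces that stay in trivializing sets, and on each
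piece $\int A$ is an integral with smooth parameters.

The next lemma is classical, cf.~\cite{Ko} and~\cite[Thm.~2.7]{NV}.

\begin{lemma}\label{lem:lift}
Let $(P,\Theta)$ and $(P',\Theta')$ be circle bundles with connection over a
connected Fr\'echet manifold $B$. Let $\varphi$ be a diffeomorphism of $B$ such
that, for every loop $c$, the holonomy of $P$ along $c$ equals that of $P'$
along $\varphi\circ c$. Given $b_0\in B$, $u_0\in P_{b_0}$ and
$u\in P'_{\varphi(b_0)}$, there is a unique connection-preserving bundle
isomorphism $\Phi\colon P\to P'$ over $\varphi$ with $\Phi(u_0)=u$.
\end{lemma}

\begin{proof}
Such a map commutes with parallel transport, so it must satisfy
\begin{equation}\label{eq:lift}
 \Phi\bigl(\Pt_\gamma(u_0)\,w\bigr)=\Pt_{\varphi\circ\gamma}(u)\,w
\end{equation}
for all paths $\gamma$ starting at $b_0$ and all $w\in\TT$. Conversely, the
hypothesis says that~\eqref{eq:lift} gives a well-defined equivariant map over
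$\varphi$.

For $b$ in a convex chart around a point $b_1$, let $\gamma_b$ be a fixed path
from $b_0$ to $b_1$, followed by the segment from $b_1$ to $b$. Then
$s(b)=\Pt_{\gamma_b}(u_0)$ is a smooth local section, and
\begin{equation}\label{eq:local}
 \Phi\bigl(s(b)\,w\bigr)=\Pt_{\varphi\circ\gamma_b}(u)\,w .
\end{equation}
So $\Phi$ is smooth, and hence a bundle isomorphism. By~\eqref{eq:lift} it maps
horizontal curves to horizontal curves, so $\Phi^*\Theta'=\Theta$.
\end{proof}

\section{Prequantum bundles over nonlinear Gra\ss{}mannians}

\subsection{Transgression of differential forms}

The space $\Gr^S(M)$ is a Fr\'echet manifold whose tangent vectors at $L$ are
the sections of $TM|_L/TL$, and the map $\Emb(S,M)\to\Gr^S(M)$, $f\mapsto f(S)$,
is a smooth principal bundle~\cite[Thm.~44.1]{KM}. In particular, this map has
smooth local sections.

A form $\omega$ of degree $n-2+k$ on an open set $W\subset M$ induces the
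$k$-form
\[
 \tilde\omega_L(Y_1,\dots,Y_k)=\int_Li_{Y_k}\cdots i_{Y_1}\omega
\]
on the open set of all $L\subset W$. Its pull-back by a smooth family of
embeddings $f\colon T\times S\to W$ is the integral of $f^*\omega$ over $S$. The
theorems of Stokes and Fubini therefore give
\begin{equation}\label{eq:tilde}
 d\tilde\omega=\tilde{d\omega},\qquad
 \int_\gamma\tilde\alpha=\int_{[0,1]\times S}f^*\alpha
\end{equation}
for $\alpha\in\Omega^{n-1}(W)$ and a path $\gamma(t)=f(t,S)$.

Thus $\tilde\mu$ is closed. It is also weakly nondegenerate: if $J$ is the
positive quarter turn in the normal planes of $L$ for some metric, then
$\tilde\mu_L(Y,JY)>0$ for $Y\ne0$.

\subsection{Avoiding the poles}

The \emph{trace} $|c|\subset M$ of a $1$-chain $c$ in $\Gr^S(M)$ is the union of
all submanifolds through which its simplices pass. For a potential $\alpha$, put
\[
 U_\alpha=\{L\in\Gr^S(M): L\cap F_\alpha=\emptyset\}.
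\]
On this open set $\tilde\alpha$ is a $1$-form with $d\tilde\alpha=\tilde\mu$.

\begin{lemma}\label{lem:avoid}
\begin{enumerate}
\item[\upshape(i)] Any finitely many points and paths in $\Gr^S(M)$ lie in a
common set $U_\alpha$.
\item[\upshape(ii)] If $L_0$ and $L_1$ lie in the same component of $\Gr^S(M)$
and miss a finite set $F\subset M$, then they are joined by a path whose trace
misses $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The trace of a path is a finite union of smooth images of the
$(n-1)$-dimensional manifold $[0,1]\times S$, so it is a null set. Now (i)
follows from Lemma~\ref{lem:potential}.

For (ii), take any path $\gamma$ from $L_0$ to $L_1$. Around the points $p\in F$
choose disjoint open balls that miss $L_0\cup L_1$, and in the ball around $p$
choose a point $p'\notin|\gamma|$. If $\varphi$ is a diffeomorphism supported in
these balls with $\varphi(p')=p$ for all $p\in F$, then $\varphi\circ\gamma$ is
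the required path.
\end{proof}

\subsection{Transgression of differential characters}

Let $c$ be a $1$-cycle in $\Gr^S(M)$. We say that an $(n-1)$-cycle $z$ in $|c|$
is \emph{swept out} by $c$ if $\int_z\alpha=\int_c\tilde\alpha$ for every
$(n-1)$-form $\alpha$ defined near $|c|$.

\begin{lemma}\label{lem:sweep}
Every $1$-cycle $c$ in $\Gr^S(M)$ sweeps out a cycle $z_c$.
\end{lemma}

\begin{proof}
Subdivision changes neither traces nor integrals. So we may assume that
$c=\sum m_j\gamma_j$ with $\gamma_j(t)=f_j(t,S)$ for smooth families of
embeddings $f_j$. Let $\zeta$ be a fundamental cycle of $S$, and put
$z'=\sum m_j(f_j)_*([0,1]\times\zeta)$. The boundary of $z'$ is a combination of
fundamental cycles of the endpoints $L$ of the $\gamma_j$. Since $\partial c=0$,
the coefficients belonging to each $L$ add up to zero. The corresponding part of
$\partial z'$ therefore bounds a chain $y_L$ in $L$. An $(n-1)$-form restricts
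to zero on $L$, so by~\eqref{eq:tilde} we can take $z_c=z'-\sum_Ly_L$.
\end{proof}

We define the \emph{transgression} of $h$ by $\tilde h(c):=h(z_c)$. Then
\begin{equation}\label{eq:key}
 \tilde h(c)=\e\Bigl(\int_c\tilde\alpha\Bigr)
 \qquad\text{for every potential $\alpha$ such that $c$ lies in $U_\alpha$.}
\end{equation}
Such a potential exists by Lemma~\ref{lem:avoid}(i), so $\tilde h(c)$ does not
depend on the choice of $z_c$. For a diffeomorphism $\varphi$ of $M$, the cycle
$\varphi\circ z_c$ is swept out by $\varphi\circ c$. Hence
\begin{equation}\label{eq:invariance}
 \varphi^*h=h\quad\Longrightarrow\quad\tilde h(\varphi\circ c)=\tilde h(c).
\end{equation}

\subsection{Construction of the bundle}

We treat each component $B=\Gr^S_N(M)$ separately and use only the potentials
without poles on $N$. By Lemma~\ref{lem:avoid}, the sets
$B_\alpha=B\cap U_\alpha$ cover $B$, and their finite intersections are path
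connected. They all contain $N$. For $L\in B_\alpha\cap B_\beta$, define
\begin{equation}\label{eq:transition}
 \tau_{\alpha\beta}(L)=\e\Bigl(\int_N^L(\tilde\alpha-\tilde\beta)\Bigr),
\end{equation}
where the integral is taken along a path in $B_\alpha\cap B_\beta$. The choice
of path does not matter, because by~\eqref{eq:key} the forms $\tilde\alpha$ and
$\tilde\beta$ have the same integral modulo $\Z$ over every cycle in this set.

In a convex chart, the closed form $\tilde\alpha-\tilde\beta$ has a smooth
primitive $r$, and $\tau_{\alpha\beta}$ is a constant multiple of $\e(r)$. So
$\tau_{\alpha\beta}$ is smooth, and
\begin{equation}\label{eq:dlog}
 \frac{d\tau_{\alpha\beta}}{2\pi i\,\tau_{\alpha\beta}}
 =\tilde\alpha-\tilde\beta .
\end{equation}
The cocycle identity
$\tau_{\alpha\beta}\tau_{\beta\delta}=\tau_{\alpha\delta}$ follows by using one
path in $B_\alpha\cap B_\beta\cap B_\delta$ for all three integrals.

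Glue the products $B_\alpha\times\TT$ by
$(L,w)_\alpha\sim(L,\tau_{\alpha\beta}(L)w)_\beta$ to obtain a principal circle
bundle $\cP_N\to B$. By~\eqref{eq:dlog}, the forms
\[
 \Theta=\tilde\alpha+\frac{dw}{2\pi iw}\qquad\text{on }B_\alpha\times\TT
\]
agree on overlaps. They define a connection with curvature
$d\tilde\alpha=\tilde\mu$. By Lemma~\ref{lem:avoid}(i), every $1$-cycle $c$ in
$B$ lies in a single $B_\alpha$, so its holonomy is
$\e(\int_c\tilde\alpha)=\tilde h(c)$. Any other bundle with connection and this
holonomy is isomorphic to $(\cP_N,\Theta)$, by Lemma~\ref{lem:lift} with
$\varphi=\mathrm{id}$. Taking the union over all components, we arrive at the
first theorem.

\thmA*

\begin{example}
Let $M=S^2$ with $\mu=\frac m{4\pi}\sin\vartheta\,d\vartheta\wedge d\phi$ for an
integer $m\ge1$, and let $N$ be the positively oriented point of the equator
with $\phi=0$. Then $B=S^2$ is covered by the domains of the two potentials
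$\frac m{4\pi}(\pm1-\cos\vartheta)\,d\phi$. Formula~\eqref{eq:transition} gives
the transition function $e^{im\phi}$ of the monopole of charge $m$.
\end{example}

\section{Integration of Lichnerowicz cocycles}

\subsection{Construction using parallel transport}

Let $G$ be a Fr\'echet--Lie group that acts smoothly on $M$, preserving $h$ and
the component $B=\Gr^S_N(M)$. It acts smoothly on $\Emb(S,M)$ by composition,
and hence on $B$, as one sees using local sections. By~\eqref{eq:invariance},
this action preserves the holonomy of $\cP_N$. The \emph{prequantum extension}
is the projection from the group $\Aut(\cP_N,\Theta)$ of connection-preserving
bundle automorphisms to the group of holonomy-preserving diffeomorphisms of $B$.
Its pull-back to $G$ is
\[
 \hat G=\{(g,\Phi)\in G\times\Aut(\cP_N,\Theta):
 \Phi\text{ covers the action of }g\},
\]
with projection $p(g,\Phi)=g$. We use the same letter for an element of the Lie
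algebra $\g$ of $G$ and for the vector field it induces on $M$.

\begin{prop}\label{prop:extension}
The map $p\colon\hat G\to G$ is a central extension of Fr\'echet--Lie groups
with kernel $\TT$ and Lie algebra cocycle $\psi_N$.
\end{prop}

\begin{proof}
Fix $u_0\in\cP_N$ over $N$. By Lemma~\ref{lem:lift}, the map
$(g,\Phi)\mapsto(g,\Phi(u_0))$ identifies $\hat G$ with
\[
 \{(g,u)\in G\times\cP_N: u\text{ lies over }gN\},
\]
the pull-back of $\cP_N$ along the orbit map $o(g)=gN$. This makes $\hat G$ a
Fr\'echet manifold and a principal circle bundle over $G$. The kernel of $p$ is
the structure group $\TT$, which commutes with all bundle automorphisms.

By~\eqref{eq:local}, the action of $\hat G$ on $\cP_N$ is locally given by
\[
 (g,u)\cdot\bigl(s(b)\,w\bigr)=\Pt_{g\circ\gamma_b}(u)\,w .
\]
Since parallel transport depends smoothly on parameters, the action
$\hat G\times\cP_N\to\cP_N$ is smooth. So is the multiplication, because
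\[
 (g,u)(g',u')=\bigl(gg',(g,u)\cdot u'\bigr).
\]
If $\sigma$ is a smooth local section of $p$, then
$w(a)=a\,\sigma(p(a)^{-1})\in\TT$ depends smoothly on $a\in\hat G$ wherever it
is defined. Hence $a^{-1}=\sigma(p(a)^{-1})\,w(a)^{-1}$ is smooth in $a$, and
$\hat G$ is a Lie group.

Let $\theta$ be the pull-back of $\Theta$ along $a\mapsto a\cdot u_0$. It is left
invariant because $\hat G$ preserves $\Theta$, and $d\theta=p^*o^*\tilde\mu$. As
$\theta$ is the identity on the Lie algebra $\R$ of $\TT$, the pair
$(\theta,Tp)$ identifies the Lie algebra of $\hat G$ with $\R\oplus\g$. For left
invariant vector fields $\xi,\eta$ on $\hat G$ over $X,Y\in\g$, the functions
$\theta(\xi)$ and $\theta(\eta)$ are constant. The central component of the
bracket is therefore
\[
 \theta([\xi,\eta])=-d\theta(\xi,\eta)=-\tilde\mu_N(X,Y)
 =\int_Ni_Xi_Y\mu=\psi_N(X,Y).\qedhere
\]
\end{proof}

Now take $G=\Diff_\ex(M,\mu)$. This is a Fr\'echet--Lie group acting smoothly on
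$M$, and its Lie algebra $\X_\ex(M,\mu)$ consists of the vector fields $X$ with
$i_X\mu$ exact, see~\cite[\S43]{KM} and~\cite[Prop.~3.8]{DJNV21}. Its elements
are isotopic to the identity, so they preserve $B$. They also preserve $h$.
Indeed, let $D$ be the chain traced by an $(n-1)$-cycle $z$ under a
volume-preserving isotopy from the identity to $\varphi$. Vanishing of the flux
of $\varphi$ means that $\int_D\mu\in\Z$ for all $z$, and then
$h(\varphi\circ z-z)=h(\partial D)=1$. Thus Proposition~\ref{prop:extension}
applies and gives the second theorem.

\thmB*

\begin{remark}
The bracket of the Lie algebra of a diffeomorphism group is the negative of the
usual bracket of vector fields. The two are related by $X\mapsto-X$, which
leaves $\psi_N$ unchanged. So Theorem~\ref{thm:B} holds with either convention.
\end{remark}

\subsection{Comparison}\label{sec:comparison}

The proofs above do not depend on this subsection. We will use that two
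characters of degree one with the same curvature differ by a homomorphism on
$H_1$. They are therefore equal if they agree on loops that generate $H_1$.

In~\cite{DJNV24}, the transgression is defined as $(q_1)_!\,q_2^*h$, where $q_1$
and $q_2$ are the projections of the tautological bundle
$\mathcal T=\{(L,x):x\in L\}$ to $\Gr^S(M)$ and $M$. By
definition~\cite[Def.~38]{BB}, fiber integration $(q_1)_!$ commutes with
pull-back of bundles, and it reduces to fiber integration of forms both on
curvatures and on the characters $z\mapsto\e(\int_z\eta)$ with $\eta$ closed.

\begin{prop}\label{prop:same}
We have $\tilde h=(q_1)_!\,q_2^*h$.
\end{prop}

\begin{proof}
Both sides have curvature $\tilde\mu$. A smooth loop
$\gamma\colon S^1\to\Gr^S(M)$ lies in some $U_\alpha$. The pull-back of $h$ to
$\gamma^*\mathcal T$ is then given by the pull-back of $\alpha$, which is closed
since $\dim\gamma^*\mathcal T=n-1$. So the right-hand side takes the value
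$\e(\int_\gamma\tilde\alpha)=\tilde h(\gamma)$ on $\gamma$.
\end{proof}

We turn to the bundle of Haller and Vizman, for which $M$ is connected. In the
proof of~\cite[Thm.~1]{HV}, they choose an open set $V\subset M$ and a
decomposition $\mu=\mu'+d\beta$, and they construct a bundle of curvature
$\tilde\mu$. These data have the following properties.
\begin{enumerate}
\item[(a)] Every smooth image of a compact manifold with corners of dimension
less than $n$ can be moved into $V$ by a diffeotopy of $M$~\cite[Lemma~2]{HV}.
\item[(b)] The form $\mu'$ vanishes on $V$, and $\int_D\mu'\in\Z$ for every
$n$-chain $D$ with boundary in $V$.
\item[(c)] Over $\{L:L\subset V\}$ the bundle has a trivialization with
connection form $\tilde\beta$. It is the one indexed by the constant path of
diffeomorphisms.
\end{enumerate}

\begin{prop}
For every such choice, the holonomy of the Haller--Vizman bundle over
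$\Gr^S(M)$ is $\tilde{h_0}$ for some $h_0\in\hat H^{n-1}(M,\TT)$ with curvature
$\mu$.
\end{prop}

\begin{proof}
For an $(n-1)$-cycle $z$, property (a) provides an $n$-chain $D$ such that
$z-\partial D$ lies in $V$. Put
\[
 h_0(z)=\e\Bigl(\int_z\beta+\int_D\mu'\Bigr).
\]
By (b) this does not depend on $D$, so it is a homomorphism. Taking
$z=\partial D$ shows that $h_0$ is a differential character with curvature
$\mu$. If a loop $c$ has its trace in $V$, we can take $D=0$ for $z_c$ and find
$\tilde{h_0}(c)=\e(\int_c\tilde\beta)$. By (c), this is the holonomy along $c$.
By (a), every loop is homotopic to such a loop. Both characters have curvature
$\tilde\mu$, so they are equal.
\end{proof}

By the uniqueness in Theorem~\ref{thm:A}, the Haller--Vizman bundle is
isomorphic to the bundle associated with $h_0$. Consequently, the central
extension of the identity component of $\Diff_\ex(M,\mu)$ obtained in~\cite{HV}
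is the restriction of the extension that Theorem~\ref{thm:B} assigns to $h_0$.

\end{document}
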